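\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Reg}{\operatorname{Reg}}

\begin{document}

\title{Generic uniqueness in inverse obstacle scattering with phaseless far-field data at a fixed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the recovery of a sound-soft obstacle in two or three dimensions from the modulus of the far-field patterns of single plane waves at one frequency. These data do not change when the obstacle is translated. We prove that, for a generic obstacle, this is the only ambiguity. For each $3\le m\le\infty$ there is a dense $G_\delta$ set of obstacles of class $C^m$, each of which is determined up to translation among all obstacles of class $C^{2,\alpha}$. The same set serves for every wavenumber, and the apertures may be arbitrarily small. No convexity, connectedness or size condition is imposed, and no reference object or superposition of incident waves is used.
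\end{abstract}

\section{Introduction}

Inverse obstacle scattering seeks the shape of a body from the waves that it scatters. If both the modulus and the phase of the far-field pattern are known for all incident plane waves at one frequency, then a sound-soft obstacle is unique by Schiffer's theorem \cite{CK13}. Many detectors, however, record only intensities. Uniqueness from intensities is known for several problems with near-field data, see \cite{Kli14,Nov16} and the recent preprint \cite{Near}. The most basic far-field datum is the modulus of the far-field pattern of a single plane wave, whose square is the differential cross section.

Kress and Rundell \cite{KR97} observed that this modulus is invariant under translations of the obstacle. They and later authors, see e.g.\ \cite{IK10}, reconstructed shapes from it numerically. Whether the shape is actually determined has remained open, see the discussion in \cite{XZZ18a}. Majda \cite{Maj76} obtained uniqueness for smooth convex obstacles from the high-frequency limit. At a fixed frequency, Liu and Zhang \cite{LZ10} determined the radius of a small obstacle that is known to be a ball. Many incident directions are needed in general, since a single plane wave can fail to determine an obstacle even when the phase is known \cite{Schiffer}.

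Uniqueness theorems for general shapes have been obtained by changing the experiment. Superpositions of two plane waves were proposed in \cite{ZZ17} and shown to give uniqueness in \cite{XZZ18a}. A known ball is added to the scatterer in \cite{ZG18,XZZ18b}, and a known point scatterer in \cite{JLZ19}. In each case the interference with a controlled wave reveals phase differences.

In this work we keep the original experiment. We prove that a generic obstacle, in the sense of Baire, is determined up to translation by its phaseless far-field data at any one wavenumber (Theorem \ref{thm:generic}). Only the unknown obstacle is required to be generic, and the obstacle compared with it is arbitrary. We know of no earlier theorem for these data that covers a dense set of shapes. We do not prove that the exceptional set is empty, and this question remains open.

The proof continues the data to complex plane waves, which concentrate at the extreme points of the obstacle. Near such a point the scattering amplitude looks like a Gaussian whose covariance is given by the curvature. By energy conservation, the anti-Hermitian part of the amplitude is a positive kernel, and we show that it is asymptotically of finite rank. The two parts interfere in the intensity and can be separated. Several ideas here have precedents. The use of unitarity to recover a phase goes back to Newton \cite{New68} and Martin \cite{Mar69}. Itzykson and Martin \cite{IM73} exploited, for rotation invariant amplitudes, the smallness of the absorptive part at complex angles. Exponentially growing waves detect the support function in Ikehata's enclosure method \cite{Ike00}, see also \cite{KS03}. Bianchi \cite{Bia16} used complex Fourier asymptotics at antipodal points for the phase retrieval of convex bodies.

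The paper is organized as follows. Section \ref{sec:patch} shows that a weak singularity condition forces two obstacles with the same data to share two antipodal pieces of boundary. In Section \ref{sec:generic} we pass from these pieces to the whole obstacle and prove the generic uniqueness theorem.

\section{Uniqueness for exposed parts of the boundary}\label{sec:patch}

\subsection{Problem setting}

Let $n\in\{2,3\}$ and let $\Sp$ be the unit sphere of $\R^n$. By an \emph{obstacle} we mean a nonempty bounded open set $D\subset\R^n$ such that $\R^n\setminus\overline D$ is connected and $\partial D$ is of class $C^{2,\alpha}$ for some $\alpha\in(0,1)$. It may have several components. Its outward unit normal is denoted by $\nu$. For a wavenumber $k>0$ put
\[
\mathcal N=\{p\in\mathbb C^n:\ p\cdot p=k^2\},\qquad e_p(x)=\ee^{\ii p\cdot x},
\]
where the dot product is bilinear. For $p\in\mathcal N$ the total field $u_D(\cdot;p)=e_p+u^s$ solves
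\begin{gather*}
\Delta u_D+k^2u_D=0\ \text{ in }\R^n\setminus\overline D,\qquad u_D=0\ \text{ on }\partial D,\\
\lim_{r=|x|\to\infty}r^{(n-1)/2}(\partial_ru^s-\ii ku^s)=0 .
\end{gather*}
This problem is well posed, and
\[
u^s(x;p)=\frac{\ee^{\ii k|x|}}{|x|^{(n-1)/2}}\big\{u_D^\infty(\hat x;p)+O(|x|^{-1})\big\},\qquad \hat x=x/|x|.
\]
The function $\psi_D(\cdot;p)=\partial_\nu u_D(\cdot;p)$ belongs to $C^{1,\alpha}(\partial D)$ and is holomorphic in $p$. With $\Phi$ the outgoing fundamental solution, we have \cite{CK13}
\begin{equation}\label{eq:rep}
u^s(x;p)=-\int_{\partial D}\Phi(x,y)\psi_D(y;p)\,ds(y),\qquad
u_D^\infty(\hat x;p)=-\gamma F_D(-k\hat x,p),
\end{equation}
where $\gamma\ne0$ depends only on $n$ and $k$, and
\[
F_D(p,q)=\int_{\partial D}e_p\,\psi_D(\cdot;q)\,ds,\qquad p,q\in\mathcal N .
\]
The physical plane waves correspond to $p=kd$ with $d\in\Sp$. By Holmgren's theorem, $\psi_D(\cdot;kd)$ does not vanish on any nonempty open part of $\partial D$.

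\begin{problem}[Phaseless inverse obstacle scattering]\label{prob:main}
Given one wavenumber $k>0$ and $|u_D^\infty(\hat x;kd)|$ for $(\hat x,d)$ in a nonempty open subset of $\Sp\times\Sp$, determine $D$ up to translation.
\end{problem}

If these data agree for two obstacles on some such subset, we say that the obstacles \emph{have the same intensities at $k$}.

We record the identities behind the proof. Define
\begin{gather*}
K_D(p,q)=\int_{\partial D}\psi_D(\cdot;p)\,\overline{e_q}\,ds,\qquad K_D^\dagger(p,q)=\overline{K_D(q,p)},\\
A_D(p,q)=k|\gamma|^2\int_\Sp F_D(p,kd)\overline{F_D(q,kd)}\,ds(d).
\end{gather*}
Write $\psi_D=\partial_\nu e_p+\partial_\nu u^s$ and use $e_p=-u^s$ on $\partial D$. Green's formula inside and outside $D$, together with the radiation condition, gives reciprocity and energy conservation:
\begin{equation}\label{eq:energy}
F_D(p,q)=F_D(q,p),\qquad K_D-K_D^\dagger=-2\ii A_D .
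\end{equation}
In particular $K_D(p,q)=F_D(p,-\bar q)$. Translating $D$ by $a$ multiplies each of $K_D$, $K_D^\dagger$ and $A_D$ by $\ee^{\ii(p-\bar q)\cdot a}$.

Suppose that $D_1$ and $D_2$ have the same intensities at $k$. Put $D_3=-D_1$ and $D_4=-D_2$, and let an index $j$ refer to $D_j$. The manifold $\mathcal N$ is connected and is the complexification of $k\Sp$. Hence the identity theorem gives
\begin{equation}\label{eq:data}
F_1(p,q)\overline{F_1(\bar p,\bar q)}=F_2(p,q)\overline{F_2(\bar p,\bar q)},\qquad p,q\in\mathcal N .
\end{equation}
Since $F_{-D}(p,q)=F_D(-p,-q)$, reciprocity yields $\overline{F_D(\bar p,-q)}=K_{-D}^\dagger(p,q)$. Thus \eqref{eq:data} can be rewritten as
\begin{equation}\label{eq:data2}
K_1K_3^\dagger=K_2K_4^\dagger,\qquad\text{and hence}\qquad K_1^\dagger K_3=K_2^\dagger K_4 .
\end{equation}

Every nonreal $p\in\mathcal N$ has a unique representation
\[
p=\xi-\ii t\omega,\qquad t=t(p)>0,\quad \omega=\omega(p)\in\Sp,\quad \xi\in\omega^\perp,\quad |\xi|^2=t^2+k^2 .
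\]
Let $h_D(\omega)=\max_{x\in\overline D}\omega\cdot x$ be the support function. Then
\[
H_D(p):=\max_{\overline D}|e_p|=\ee^{t\,h_D(\omega)} .
\]

\begin{definition}[Regular and singular directions]
A direction $\omega\in\Sp$ is called \emph{regular} for $D$ if $\omega\cdot x$ attains its maximum over $\overline D$ at exactly one point $x_D(\omega)$, and the second fundamental form of $\partial D$ is nondegenerate there. The set of these directions is denoted by $\Reg(D)$.

A regular direction $\omega$ is called \emph{singular at $k$} if there are $N>0$ and $p_l\in\mathcal N$ such that $t(p_l)\to\infty$, $\omega(p_l)\to\omega$ and
\[
\|F_D(p_l,k\,\cdot)\|_{L^2(\Sp)}\ge t(p_l)^{-N}H_D(p_l).
\]
\end{definition}

\begin{remark}
The set $\Reg(D)$ is open. It has full measure, by Sard's theorem for the Gauss map and because $h_D$ is differentiable almost everywhere. On $\Reg(D)$ the map $x_D$ is a $C^1$ diffeomorphism onto an open part of $\partial D$, and it is the gradient of the homogeneous extension of $h_D$. Its differential $R_D(\omega)$ is the positive definite symmetric operator on $\omega^\perp$ whose eigenvalues are the radii of curvature. For $\omega$ in a compact subset of $\Reg(D)$ there is $c>0$ such that
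\begin{equation}\label{eq:convex}
\omega\cdot y\le h_D(\omega)-c|y-x_D(\omega)|^2,\qquad y\in\overline D .
\end{equation}
The subset remains regular, with a uniform $c$, under small $C^2$ perturbations of $\partial D$.
\end{remark}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:kirchhoff}
Let $\omega(p)$ stay in a compact subset of $\Reg(D)$ and $k$ in a compact subset of $(0,\infty)$. Then, uniformly on $\partial D$,
\[
\psi_D(\cdot;p)=2\partial_\nu e_p+o(t)H_D(p),\qquad t=t(p)\to\infty .
\]
\end{lemma}

\begin{proof}
The function $\psi=\psi_D(\cdot;p)$ solves the combined field equation
\begin{equation}\label{eq:cfie}
(I+T)\psi=g:=2(\partial_\nu e_p-\ii e_p),
\end{equation}
where $T$ has the kernel $2\partial_{\nu(x)}\Phi(x,y)-2\ii\Phi(x,y)$. This kernel is weakly singular, and $I+T$ is invertible on $C(\partial D)$ for every $k>0$, see \cite{CGLS12,CK13}. By \eqref{eq:convex},
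\[
|g(y)|\le CtH_D(p)\,\ee^{-ct|y-x_D(\omega)|^2}.
\]
Therefore $\|Tg\|_\infty=o(t)H_D(p)$. The claim follows from $\psi=g-(I+T)^{-1}Tg$.
\end{proof}

Given $p=\xi-\ii t\omega$ with large $t$, we call the set of points
\[
p(z)=\xi+\sqrt t\,z-\ii\tau(z)\omega\in\mathcal N,\qquad
\tau(z)=\big((\xi+\sqrt t\,z)\cdot(\xi+\sqrt t\,z)-k^2\big)^{1/2},
\]
the \emph{window} of $p$. Here $z$ ranges over the closed unit ball of the complexification of $\omega^\perp$. We have $p(0)=p$, $\tau(z)=t+O(\sqrt t)$ and $p(z)=p+O(\sqrt t)$.

In the next two lemmas, $p_l$ is a sequence with $t_l=t(p_l)\to\infty$ and $\omega_l=\omega(p_l)\to\omega\in\Reg(D)$. We identify $\omega_l^\perp$ with $\omega^\perp$ by rotations that tend to the identity. A tilde indicates that a quantity is computed for the translate $D-x_D(\omega_l)$. On the boundary of this translate, \eqref{eq:convex} gives
\begin{equation}\label{eq:gauss}
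|e_{p_l(z)}(y)|\le \ee^{-ct_l|y|^2+C\sqrt{t_l}\,|y|}\le C\ee^{-ct_l|y|^2/2}.
\end{equation}

\begin{lemma}\label{lem:gauss}
Uniformly for $|z|,|w|\le1$, the functions $t_l^{(n-3)/2}\widetilde K_D(p_l(z),p_l(w))$ converge to
\[
G_D(z,w)=2\pi^{(n-1)/2}(\det R)^{1/2}\exp\!\big(-\tfrac14(z-\bar w)\cdot R(z-\bar w)\big),\qquad R=R_D(\omega).
\]
The same limit is obtained with $K_D^\dagger$ in place of $K_D$.
\end{lemma}

\begin{proof}
We omit the index $l$ on $p$, $t$ and $\tau$. By Lemma \ref{lem:kirchhoff} and \eqref{eq:gauss},
\[
\widetilde K_D(p(z),p(w))=2\int\big(\ii p(z)\cdot\nu\big)\,e_{p(z)}\overline{e_{p(w)}}\,ds+o(t^{(3-n)/2}).
\]
Near the origin the boundary is $y=y'-\varphi_l(y')\omega_l$ with $y'\in\omega_l^\perp$, and there
\[
e_{p(z)}\overline{e_{p(w)}}=\exp\big(\ii\sqrt t\,(z-\bar w)\cdot y'-(\tau(z)+\overline{\tau(w)})\varphi_l(y')\big).
\]
Substitute $y'=\zeta/\sqrt t$. Then $2t\varphi_l(y')\to\zeta\cdot R^{-1}\zeta$ and $\ii p(z)\cdot\nu/t\to1$. By \eqref{eq:gauss} and dominated convergence, the limit in question is
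\[
2\int\exp\big(\ii(z-\bar w)\cdot\zeta-\zeta\cdot R^{-1}\zeta\big)\,d\zeta=G_D(z,w).
\]
The last assertion holds because $\overline{G_D(w,z)}=G_D(z,w)$.
\end{proof}

In particular, locally uniformly for $\omega(p)\in\Reg(D)$,
\begin{equation}\label{eq:diag}
K_D(p,p)=\big(2\pi^{(n-1)/2}+o(1)\big)\,t^{(3-n)/2}\big(\det R_D(\omega(p))\big)^{1/2}H_D(p)^2 .
\end{equation}
On the other hand $|F_D(p,kd)|\le C\int_{\partial D}|e_p|\,ds\le Ct^{(1-n)/2}H_D(p)$, so that
\begin{equation}\label{eq:small}
\mu_D(p):=\frac{A_D(p,p)}{|K_D(p,p)|}=O(t^{-(n+1)/2}).
\end{equation}

The next lemma says that, to any polynomial accuracy, $A_D$ has bounded rank on a window.

\begin{lemma}\label{lem:rank}
For every $L>0$ there is an integer $r$ with the following property. For all large $l$ there is a subspace of $L^2(\Sp)$, of dimension at most $r$, whose distance from each of the functions $\widetilde F_D(p_l(z),k\,\cdot)$, $|z|\le1$, is at most $t_l^{-L}$.
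\end{lemma}

\begin{proof}
We translate $D$ so that $x_D(\omega_l)=0$. For $g\in L^2(\Sp)$ let
\[
u_g=\int_\Sp u_D(\cdot;kd)g(d)\,ds(d),
\]
extended by zero into $D$. By duality it suffices to find a closed subspace of codimension at most $r$ on which
\begin{equation}\label{eq:dual}
\Big|\int_{\partial D}e_{p_l(z)}\,\partial_\nu u_g\,ds\Big|\le t_l^{-L}\|g\|,\qquad |z|\le1 .
\end{equation}

For $\rho\le1$ let $B_\rho$ be the ball of radius $\rho$ about $0$. Let $Y_\rho\subset L^2(B_\rho)$ consist of the functions in $H^1_{\rm loc}(B_\rho)$ that vanish in $D$ and solve the Helmholtz equation in $B_\rho\setminus\overline D$. By Caccioppoli's inequality, $Y_\rho$ is closed and
\[
\|\nabla w\|_{L^2(B_{\rho/2})}\le C\rho^{-1}\|w\|_{L^2(B_\rho)},\qquad w\in Y_\rho .
\]
After scaling, the restriction map $Y_\rho\to Y_{\rho/2}$ factors through the embedding $H^1(B_{1/2})\subset L^2(B_{1/2})$. Its singular values therefore satisfy $s_i\le Ci^{-1/n}$, with $C$ independent of $\rho$ and $l$.

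Horn's inequality \cite{Horn} states that $\prod_{i\le r}s_i(S_1S_2)\le\prod_{i\le r}s_i(S_1)s_i(S_2)$ for compact operators $S_1,S_2$. Hence the $r$-th singular value of the restriction $Y_1\to Y_{2^{-J}}$ is at most
\[
\big(C\,(r!)^{-1/(nr)}\big)^J .
\]
Put $L'=3L+4$, and fix $r$ so that the expression in parentheses is at most $2^{-L'}$. Choose $\rho=2^{-J}$ between $t_l^{-1/3}/2$ and $t_l^{-1/3}$. The map $g\mapsto u_g\in Y_1$ is bounded. Thus $\|u_g\|_{L^2(B_\rho)}\le C\rho^{L'}\|g\|$ on a closed subspace of codimension less than $r$.

For such $g$, the boundary gradient estimate \cite{GT} gives
\[
|\partial_\nu u_g|\le C\rho^{L'-1-n/2}\|g\|\quad\text{on }\partial D\cap B_{\rho/2}.
\]
On the rest of $\partial D$ we have $|\partial_\nu u_g|\le C\|g\|$, and $|e_{p_l(z)}|\le C\exp(-c't_l^{1/3})$ by \eqref{eq:gauss}. This proves \eqref{eq:dual} for large $l$.
\end{proof}

A kernel is said to have \emph{finite rank} if it is a finite sum of products $f(z)g(w)$ of continuous functions. Distinct Gaussians are linearly independent over such kernels.

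\begin{lemma}\label{lem:indep}
Let $Q_1,\dots,Q_J$ be distinct real symmetric matrices, and let $a_1,\dots,a_J$ be kernels of finite rank on a ball of $\R^{n-1}$. If
\[
\sum_j a_j(z,w)\exp\big((z-w)\cdot Q_j(z-w)\big)=0
\]
for all $z,w$ in the ball, then every $a_j$ vanishes.
\end{lemma}

\begin{proof}
Absorb $\ee^{z\cdot Q_jz}\ee^{w\cdot Q_jw}$ into $a_j$, and write the resulting kernel as a shortest sum of products. The identity becomes
\begin{equation}\label{eq:sum}
\sum_{i=1}^I f_i(z)g_i(w)\,\ee^{z\cdot C_iw}=0 .
\end{equation}
The indices $i$ fall into groups according to the value of $C_i\in\{-2Q_1,\dots,-2Q_J\}$. No $f_i$ is identically zero, and the $g_i$ within each group are linearly independent. We must show that $I=0$, so suppose that $I\ge1$.

There is a nonempty open set of tuples $(w_1,\dots,w_I)$ for which, in every group, the minor $\det[g_i(w_b)]$ with $i,b$ in that group is nonzero. If a permutation $\sigma$ does not preserve the groups, then $\sum_b(C_{\sigma(b)}-C_b)w_b$ is a nontrivial linear function of the tuple. We may therefore choose the tuple so that all these vectors are nonzero. Then
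\[
\det\big[g_i(w_b)\ee^{z\cdot C_iw_b}\big]_{i,b=1}^I
\]
is an exponential sum in $z$, and the coefficient of $\exp(z\cdot\sum_bC_bw_b)$ in it is the product of the minors above. So the determinant is nonzero for a dense set of $z$. For these $z$, \eqref{eq:sum} gives $f_i(z)=0$ for all $i$. By continuity this is a contradiction.
\end{proof}

\subsection{Uniqueness result}

We can now identify two antipodal pieces of the boundary.

\begin{theorem}\label{thm:patch}
Let $D_1$ and $D_2$ have the same intensities at $k$. Let $U\subset\Sp$ be open and connected, with $U\cup(-U)\subset\Reg(D_1)\cap\Reg(D_2)$. Assume that the directions which are singular for $D_1$ at $k$ are dense in $U$. Then, after a translation of $D_2$, we have $x_{D_1}(\pm\omega)=x_{D_2}(\pm\omega)$ for all $\omega\in U$, and the obstacles coincide near each of these points.
\end{theorem}

\begin{proof}
The directions in $U$ are regular for $D_1,\dots,D_4$. Inserting \eqref{eq:diag} into \eqref{eq:data2} and letting $t\to\infty$, we find on $U$ that
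\begin{equation}\label{eq:det}
h_1+h_3=h_2+h_4,\qquad \det R_1\det R_3=\det R_2\det R_4 .
\end{equation}
Differentiation of the first identity gives
\begin{equation}\label{eq:width}
x_1+x_3=x_2+x_4,\qquad R_1+R_3=R_2+R_4 .
\end{equation}
Let $\omega\in U$ be singular for $D_1$. We shall prove that $R_1(\omega)=R_2(\omega)$.

First we select suitable windows, by a point-picking argument as in \cite{HV92}. Put $\mu=\mu_1+\dots+\mu_4$. By \eqref{eq:diag} there are $N$ and a sequence $p_l$ with $t_l\to\infty$, $\omega(p_l)\to\omega$ and $\mu(p_l)\ge t_l^{-N}$. Start at $p_l$. Whenever the window of the current point contains a point at which $\mu$ is more than twice as large, move to that point. Each move has length $O(\sqrt{t_l})$, and $\mu\le1$ within distance $t_l^{2/3}$ of $p_l$ by \eqref{eq:small}. The process therefore stops after $O(\log t_l)$ moves, without leaving that neighborhood. Renaming the last point $p_l$ and increasing $N$, we still have $t_l\to\infty$ and $\omega(p_l)\to\omega$, and now
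\begin{equation}\label{eq:pick}
t_l^{-N}\le\varepsilon_l:=\mu(p_l)\to0,\qquad \mu(p_l(z))\le2\varepsilon_l\quad\text{for }|z|\le1 .
\end{equation}

Next consider, for $j=1,\dots,4$, the positive semidefinite kernels
\[
a_{j,l}(z,w)=\varepsilon_l^{-1}t_l^{(n-3)/2}\widetilde A_j(p_l(z),p_l(w)),
\]
where each obstacle is translated by its own contact point. By \eqref{eq:pick} and Lemma \ref{lem:gauss} they are uniformly bounded on the diagonal, and hence everywhere. They are holomorphic in $(z,\bar w)$. Along a subsequence they therefore converge on $|z|,|w|<1$ to continuous positive semidefinite kernels $a_j$. The definition of $\varepsilon_l$ gives
\begin{equation}\label{eq:nonzero}
\sum_{j=1}^4\frac{a_j(0,0)}{G_j(0,0)}=1 .
\end{equation}
The kernel $a_{j,l}$ is the Gram kernel of the vectors $\widetilde F_j(p_l(z),k\,\cdot)$, multiplied by a factor of size $O(t_l^{N/2})$. Apply Lemma \ref{lem:rank} with $L=N$. The rescaled vectors are bounded and lie within $o(1)$ of a subspace of dimension at most $r$. Thus all minors of order $r+1$ of $a_j$ vanish, so $a_j$ has finite rank.

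Now we use energy conservation. On the windows, the two identities in \eqref{eq:data2} imply
\[
\frac{K_1}{K_1^\dagger}\,\frac{K_4}{K_4^\dagger}=\frac{K_2}{K_2^\dagger}\,\frac{K_3}{K_3^\dagger}.
\]
These quotients are translation invariant. By \eqref{eq:energy} and Lemma \ref{lem:gauss},
\[
\frac{K_j}{K_j^\dagger}=1-2\ii\frac{A_j}{K_j^\dagger}=1-2\ii\varepsilon_l\Big(\frac{a_j}{G_j}+o(1)\Big).
\]
Comparing the terms of order $\varepsilon_l$, we obtain
\begin{equation}\label{eq:four}
\frac{a_1}{G_1}+\frac{a_4}{G_4}=\frac{a_2}{G_2}+\frac{a_3}{G_3}.
\end{equation}
Restrict \eqref{eq:four} to real $z,w$. By Lemma \ref{lem:indep}, it holds separately for each group of terms having the same matrix $R_j(\omega)$. At $z=w=0$ all four terms are nonnegative, and by \eqref{eq:nonzero} one of them is positive. The group of that term must contain a term from the other side of \eqref{eq:four}. Hence one of $R_1,R_4$ equals one of $R_2,R_3$ at $\omega$.

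If $R_1=R_2$ or $R_4=R_3$, then $R_1=R_2$ by \eqref{eq:width}. If $R_1=R_3$, then
\[
R_1=\tfrac12(R_2+R_4),\qquad (\det R_1)^2=\det R_2\det R_4 ,
\]
and the strict concavity of $\log\det$ gives $R_2=R_4=R_1$. The case $R_4=R_2$ is symmetric to this one. So $R_1(\omega)=R_2(\omega)$ in all cases.

By density and continuity, $R_1=R_2$ on $U$. Thus $x_2-x_1$ is constant on $U$, and we translate $D_2$ to make it zero. Then $x_3=x_4$ on $U$ by \eqref{eq:width}, which says that $x_{D_1}=x_{D_2}$ on $-U$. The two boundaries share the open pieces $x_{D_1}(\pm U)$ and have the same outward normals there. Hence the obstacles coincide near these pieces.
\end{proof}

The hypothesis on singular directions follows from a purely geometric condition.

\begin{corollary}
The singular directions of $D$ are dense in an open set $U\subset\Reg(D)$, at every $k>0$, if $\partial D$ is not of class $C^\infty$ near any point of $x_D(U)$.
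\end{corollary}

\begin{proof}
Suppose that a closed cap in $U$ contains no singular direction. By compactness, for every $L$ we have $\|F_D(p,k\,\cdot)\|_{L^2}\le C_Lt^{-L}H_D(p)$ whenever $\omega(p)$ lies in the cap and $t\ge1$. Choose $\omega_0$ in the interior of the cap and $g\in L^2(\Sp)$ such that $\partial_\nu u_g\neq0$ at $x_0=x_D(\omega_0)$.

Every exterior point $x$ near $x_0$ satisfies $\omega\cdot x>h_D(\omega)$ for some $\omega$ in the cap. By \eqref{eq:rep} and Weyl's plane wave expansion of $\Phi$, the scattered part of $u_g$ is given in this half-space by
\[
-\frac1{(2\pi)^{n-1}}\int_{\omega^\perp}\frac{e_{-p}(x)}{2t}\int_\Sp F_D(p,kd)g(d)\,ds(d)\,d\xi .
\]
Here $p=\xi-\ii t\omega$ and $t=(|\xi|^2-k^2)^{1/2}$, with $\operatorname{Im}t\le0$. For $|\xi|>k$ we have $|e_{-p}(x)|H_D(p)\le1$. Hence all derivatives of $u_g$ are bounded in the exterior near $x_0$, and $u_g$ has a $C^\infty$ extension across $\partial D$ there. It vanishes on $\partial D$ and has nonzero gradient at $x_0$. By the implicit function theorem $\partial D$ is $C^\infty$ near $x_0$, contrary to the assumption.
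\end{proof}

\section{Uniqueness for generic obstacles}\label{sec:generic}

\subsection{Problem statement}

We first specify the meaning of the word generic. Let $D_0$ be an obstacle with $C^\infty$ boundary. Choose $\delta_0>0$ so that $(y,s)\mapsto y+s\nu(y)$ embeds $\partial D_0\times(-2\delta_0,2\delta_0)$. For $2\le m\le\infty$ put
\[
X^m(D_0)=\{f\in C^m(\partial D_0;\R):\ \|f\|_\infty<\delta_0\},
\]
and let $D[f]$ be the deformation of $D_0$ with boundary $\{y+f(y)\nu(y)\}$. With the $C^m$ topology, $X^m(D_0)$ is a Baire space. Every obstacle of class $C^m$ equals $D[f]$ for some $D_0$ and some $f\in X^m(D_0)$.

\begin{problem}[Generic uniqueness]\label{prob:generic}
Decide whether Problem \ref{prob:main} is uniquely solvable, among all obstacles, for the data of $D[f]$ whenever $f$ belongs to a suitable dense $G_\delta$ subset of $X^m(D_0)$.
\end{problem}

We shall first prove uniqueness for the following class of obstacles.

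\begin{definition}[Admissible obstacle]\label{def:adm}
An obstacle $D$ is called \emph{admissible} if there are a nonempty open set $U$ with $U\cup(-U)\subset\Reg(D)$, a number $N$, a sequence $t_l\to\infty$, and a sequence $(\omega_l,v_l)$ which is dense in the unit tangent bundle of $U$, such that the following holds for every $k>0$. Put $\delta_l=t_l^{-1/2}$ and
\[
p_l^\pm=(t_l^2+k^2)^{1/2}v_l\mp\ii t_l\omega_l,\qquad
\omega_l^+=\omega_l,\qquad \omega_l^-=-(\omega_l\cos\delta_l+v_l\sin\delta_l).
\]
Then there are complex numbers $c_l^\pm$ with these two properties.

\noindent(i) $|c_l^\pm|\ge t_l^{-N}H_D(p_l^\pm)$ for all large $l$.

\noindent(ii) Let $\omega\in U$. Let $D'$ be any obstacle for which $\pm\omega$ are regular, $x_{D'}(\pm\omega)=x_D(\pm\omega)$, and $D'$ coincides with $D$ near these two points. Then along every subsequence with $\omega_l\to\omega$, uniformly in $d\in\Sp$,
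\begin{equation}\label{eq:sample}
F_{D'}(p_l^\pm,kd)=c_l^\pm\big\{\psi_{D'}(x_D(\omega_l^\pm);kd)+O(t_l^{-1})\big\}.
\end{equation}
\end{definition}

\begin{remark}
Formula \eqref{eq:sample} says that the conjugate waves $p_l^+$ and $p_l^-$ each sample the boundary density at one point. The two points miss being antipodal by a distance of order $\delta_l$, which is much larger than the error. This will allow us to move them independently to first order.
\end{remark}

\subsection{Uniqueness results}

Admissible obstacles can be produced from any smooth obstacle by adding a sequence of tiny bumps.

\begin{lemma}\label{lem:dense}
Let $E_0$ be an obstacle with $C^\infty$ boundary and let $s\ge3$ be an integer. Then $E_0[f]$ is admissible for some $f\in X^s(E_0)$ with arbitrarily small $C^s$ norm.
\end{lemma}

\begin{proof}
Choose a spherical cap $U$ with $\overline U\cup(-\overline U)\subset\Reg(E_0)$, and a dense sequence $(\omega_l,v_l)$ in its unit tangent bundle. Let $\varepsilon>0$ be so small that a fixed neighborhood of $\overline U\cup(-\overline U)$ is regular, with uniform constants, for all $E_0[f]$ with $\|f\|_{C^s}\le\varepsilon$. Fix $\beta\in C_c^\infty(B(0,1))$ with $0\le\beta\le1$ and $\beta(0)=1$. Put $P=2s+1\ge7$, $N=P+2n$ and $t_0=2$.

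We construct smooth obstacles $E_0\subset E_1\subset\cdots$ inductively. Let $E=E_{l-1}$ be given, let $t=t_l$ be a large parameter, and put $a^\pm=x_E(\omega_l^\pm)$. The boundary of $E_l$ consists of the points $y+\eta(y)\nu(y)$, $y\in\partial E$, where
\[
\eta(y)=t^{-P}\big\{\beta(t^2(y-a^+))+\beta(t^2(y-a^-))\big\}.
\]
Since $\|\eta\|_{C^s(\partial E)}\le C_E/t$, we can take $t_l\ge2t_{l-1}^{N+5}$ so large that the graph functions of $E_l$ and $E_{l-1}$ over $\partial E_0$ differ by less than $2^{-l}\varepsilon$ in $C^s$.

We impose three further conditions on $t_l$. For either sign write $p=p_l^\pm$, $a=a^\pm$, $H=H_E(p)$, and $V=u_E(\cdot;p)=e_p+V^s$. Since $\omega_l^\pm=\omega(p)+O(\delta_l)$, we have $|e_p(a)|\ge c_0H$ with $c_0>0$ independent of $l$. We claim that for large $t$ and all $k\in[1/l,l]$:

\noindent(a) $|\partial_\nu V-2te_p(a)|\le t|e_p(a)|/10$ on $\partial E\cap B(a,t^{-2})$;

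\noindent(b) $|\nabla V|+|\nabla^2V|\le t^4H$ at the points outside $E$ within distance $1/t$ of $\partial E$;

\noindent(c) $|V^s|+|\nabla V^s|\le t^{-N-1}H$ on $B(0,l)\setminus(E\cup B(a,1/l))$.

Assertion (a) follows from Lemma \ref{lem:kirchhoff}. Indeed, on the set in question $\ii p\cdot\nu=t+O(\sqrt t)$ and $e_p=e_p(a)(1+O(1/t))$. Assertion (b) follows from the Schauder estimates, since $\|e_p\|_{C^3(\partial E)}\le C_Et^3H$.

For (c), split the Dirichlet data of $V^s$ as $-\chi_1e_p-(1-\chi_1)e_p$. Here $\chi_1$ is a fixed cutoff which equals one near $x_E(\omega(p))$ and has small support, contained in the ball of radius $1/(2l)$ about that point. By \eqref{eq:convex} the second part is $O(\ee^{-ct})H$ in $C^3(\partial E)$. The contribution of the first part is an integral against the Poisson kernel of the exterior of $E$. As $\partial E$ is $C^\infty$, this kernel is smooth up to the boundary away from the diagonal. On the support of $\chi_1$ there is a smooth tangent vector field $Y$ with $Y\cdot v_l\ge1/2$, so that $|p\cdot Y|\ge t/2$. Repeated integration by parts along $Y$ shows that the contribution and its gradient are $O(t^{-L})H$ for every $L$. This proves (c), and we fix $t_l$ so that (a)--(c) hold.

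The obstacles $E_l$ converge in $C^s$ to an obstacle $D=E_0[f]$ with $\|f\|_{C^s}\le\varepsilon$. We have $E_l\subset D$, and every point of $\partial D$ lies within $\sum_{j>l}t_j^{-P}\le t_l^{-N-5}$ of $\partial E_l$. In the notation of stage $l$, it follows that $H\le H_D(p)\le2H$. Moreover, $x_D(\omega_l^\pm)$ lies within $2t^{-P}$ of $\overline E$, and its height in the direction $\omega_l^\pm$ is at least $h_E(\omega_l^\pm)$. By \eqref{eq:convex} for $E$,
\begin{equation}\label{eq:contact}
|x_D(\omega_l^\pm)-a^\pm|\le Ct^{-P/2}\le Ct^{-3}.
\end{equation}

We now verify Definition \ref{def:adm}. Fix $k$ and let $l$ be large. The constants below do not depend on $l$. Let $x\in\partial D$ lie away from the opposite bump, and let $y+\eta(y)\nu(y)$ be a nearest point of $\partial E_l$. Since $V=0$ on $\partial E$, Taylor's formula with (a) and (b) gives
\begin{equation}\label{eq:V}
V(x)=2te_p(a)\,\eta(y)\,(1+\theta(x))+O(t^{-N-1}H),\qquad |\theta(x)|\le1/5 .
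\end{equation}
The first term vanishes outside $\Sigma=\partial D\cap B(a,2t^{-2})$. On a part of $\Sigma$ of measure at least $ct^{-2(n-1)}$ we have $\eta(y)\ge t^{-P}/2$. Define $c_l^\pm=\int_\Sigma V\,ds$. As $\eta\ge0$, \eqref{eq:V} yields
\begin{equation}\label{eq:c}
|c_l^\pm|\ge c\,t^{1-P-2(n-1)}H=c\,t^{3-N}H,\qquad \int_\Sigma|V|\,ds\le2|c_l^\pm| .
\end{equation}
This proves (i).

For (ii), let $B$ be a small ball about $x_D(\pm\omega)$ in which $D'$ coincides with $D$. Let $\chi\in C_c^\infty(B)$ equal one near the center, and put $w=u_{D'}(\cdot;kd)$. Along the subsequence, $a$ tends to the center of $B$, and $(1-\chi)e_p=O(\ee^{-ct})H$ on $\partial D'$. Hence
\[
F_{D'}(p,kd)=\int_{\partial D}\chi V\,\partial_\nu w\,ds-\int_{\partial D}\chi V^s\,\partial_\nu w\,ds+O(\ee^{-ct})H .
\]
Both $w$ and $V^s$ solve the Helmholtz equation in $B\setminus\overline D$, and $w=0$ on $B\cap\partial D$. Green's formula and (c) therefore give
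\[
\int_{\partial D}\chi V^s\,\partial_\nu w\,ds=\int_{B\setminus\overline D}w\,(2\nabla\chi\cdot\nabla V^s+V^s\Delta\chi)\,dx=O(t^{-N-1}H).
\]
The function $\partial_\nu w$ is Lipschitz on $\partial D'$, uniformly in $d$. By \eqref{eq:contact}--\eqref{eq:c},
\[
\int_{\partial D}\chi V\,\partial_\nu w\,ds=c_l^\pm\big\{\partial_\nu w(x_D(\omega_l^\pm))+O(t^{-2})\big\}+O(t^{-N-1}H).
\]
Together with (i), these three formulas prove \eqref{eq:sample}.
\end{proof}

The following theorem solves Problem \ref{prob:main} for admissible obstacles.

\begin{theorem}\label{thm:adm}
Let $D_1$ be an admissible obstacle and let $D_2$ be any obstacle. If they have the same intensities at some wavenumber $k>0$, then $D_2$ is a translate of $D_1$.
\end{theorem}

\begin{proof}
We use the notation of Definition \ref{def:adm} for $D_1$. The set $\Reg(D_2)$ is open and dense, and $\psi_1(\cdot;kd)$ vanishes on no open part of $\partial D_1$. So there is a nonempty connected open set $U'\subset U$ such that $U'\cup(-U')\subset\Reg(D_2)$ and
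\[
\int_\Sp|\psi_1(x_{D_1}(\omega);kd)|^2\,ds(d)>0,\qquad\omega\in U' .
\]
By (i) and \eqref{eq:sample} with $D'=D_1$, every $\omega\in U'$ is singular for $D_1$ at $k$. We translate $D_2$ as in Theorem \ref{thm:patch}. Then \eqref{eq:sample} also holds for $D'=D_2$ and every $\omega\in U'$, with the same numbers $c_l^\pm$.

Fix $d\in\Sp$ and define, for $\omega,\omega'\in U'$ and $j=1,2$,
\begin{gather*}
f_j(\omega)=\psi_j(x_{D_1}(\omega);kd),\qquad g_j(\omega)=\overline{\psi_j(x_{D_1}(-\omega);kd)},\\
\Theta(\omega,\omega')=f_2(\omega)g_2(\omega')-f_1(\omega)g_1(\omega').
\end{gather*}
These functions are of class $C^1$. Take $p=p_l^+$ and $q=kd$ in \eqref{eq:data}, so that $\bar p=p_l^-$. Insert \eqref{eq:sample} and divide by $c_l^+\overline{c_l^-}$. Along every subsequence with $\omega_l\to\omega\in U'$ we obtain
\begin{equation}\label{eq:Theta}
\Theta(\omega_l,\ \omega_l\cos\delta_l+v_l\sin\delta_l)=O(\delta_l^2).
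\end{equation}
Letting $l\to\infty$ shows first that $\Theta(\omega,\omega)=0$ on $U'$. We may then subtract $\Theta(\omega_l,\omega_l)=0$ from \eqref{eq:Theta}, divide by $\delta_l$, and let $(\omega_l,v_l)$ tend to any unit tangent vector of $U'$. It follows that the derivative of $\Theta$ in its second variable vanishes on the diagonal. Thus
\[
f_2g_2=f_1g_1,\qquad f_2\,dg_2=f_1\,dg_1\qquad\text{on }U'.
\]

There is a nonempty connected open subset of $U'$ on which $f_1g_1\ne0$. There $dg_2/g_2=dg_1/g_1$, so $g_2=\bar\lambda g_1$ for a constant $\lambda$. This means that
\[
u_{D_2}(\cdot;kd)-\lambda u_{D_1}(\cdot;kd)
\]
has zero Cauchy data on an open piece of the common boundary. The piece lies on the boundary of the convex hull of $D_1\cup D_2$. It is therefore adjacent to the unbounded component of $\R^n\setminus(\overline D_1\cup\overline D_2)$. By Holmgren's theorem and analyticity, the function vanishes in that component. The scattered fields tend to zero at infinity while $|e_{kd}|=1$, so $\lambda=1$.

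We conclude that $u^\infty_{D_1}(\cdot;kd)=u^\infty_{D_2}(\cdot;kd)$ for every $d\in\Sp$. Schiffer's theorem \cite[Theorem 5.1]{CK13} states that two sound-soft obstacles coincide if their far-field patterns agree for infinitely many incident directions at one wavenumber. Hence $D_1=D_2$.
\end{proof}

We are now able to answer Problem \ref{prob:generic}.

\begin{theorem}\label{thm:generic}
Let $n\in\{2,3\}$ and $3\le m\le\infty$, and let $D_0\subset\R^n$ be any obstacle with $C^\infty$ boundary. There is a dense $G_\delta$ subset $\mathcal G$ of $X^m(D_0)$ with the following property. Let $f\in\mathcal G$, let $k>0$, and let $D'$ be any obstacle. If
\[
|u^\infty_{D[f]}(\hat x;kd)|=|u^\infty_{D'}(\hat x;kd)|
\]
for all $(\hat x,d)$ in some nonempty open subset of $\Sp\times\Sp$, then $D'=D[f]+a$ for some $a\in\R^n$.
\end{theorem}

\begin{proof}
By \eqref{eq:data}, equality on an open subset implies equality on $\Sp\times\Sp$. By separability, there are countably many smooth obstacles $S_i$ such that every obstacle has the form $S_i[g]$ with $\|g\|_\infty\le\delta_0(S_i)/2$. For $j\ge2$ let $\mathcal K_{i,j}$ be the set of those $S_i[g]$ which in addition satisfy $\|g\|_{C^{2,1/j}}\le j$. This set is compact in the $C^2$ topology. Every obstacle belongs to $\mathcal K_{i,j}$ for some $i$ and all large $j$.

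Let $Z_{i,j}$ be the set of $f\in X^2(D_0)$ for which there are $k\in[1/j,j]$ and $D'\in\mathcal K_{i,j}$ such that
\[
|u^\infty_{D[f]}|=|u^\infty_{D'}|\ \text{ on }\Sp\times k\Sp,\qquad
\inf_{a\in\R^n}\operatorname{dist}\big(\overline{D[f]}+a,\ \overline{D'}\big)\ge1/j ,
\]
where $\operatorname{dist}$ is the Hausdorff distance. The far-field pattern is defined for $C^2$ boundaries and depends continuously on $k$ and on the boundary in the $C^2$ topology. This is seen by pulling \eqref{eq:cfie} back to the reference surface, cf.\ \cite[Chapter 5]{CK13}. By compactness, $Z_{i,j}$ is closed in $X^2(D_0)$. Hence $X^m(D_0)\setminus Z_{i,j}$ is open in $X^m(D_0)$.

This set is also dense. Smooth functions are dense in $X^m(D_0)$, so let $f_0$ be smooth and let $s\ge3$ be an integer. By Lemma \ref{lem:dense} applied to $E_0=D[f_0]$, there is $f_1\in X^s(D_0)$, arbitrarily close to $f_0$ in $C^s$, such that $D[f_1]$ is admissible. By Theorem \ref{thm:adm}, $f_1\notin Z_{i,j}$. As $Z_{i,j}$ is closed in $C^2$, all smooth functions sufficiently close to $f_1$ in $C^s$ lie outside $Z_{i,j}$ as well. For finite $m$ we take $s=m$, and for $m=\infty$ we use that $s$ is arbitrary.

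By Baire's theorem, $\mathcal G=X^m(D_0)\setminus\bigcup_{i,j}Z_{i,j}$ is a dense $G_\delta$ set. Suppose that $D'$ has the same intensities as $D[f]$ at some $k$ and is not a translate of it. Then the infimum above is positive, so $f\in Z_{i,j}$ for some $i$ and $j$. Thus $f\notin\mathcal G$, which completes the proof.
\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:dense} changes the boundary only in two arbitrarily small antipodal patches. The rest of the obstacle, including its cavities and any components hidden inside the convex hull, is arbitrary and is determined by Theorem \ref{thm:adm}.
\end{remark}

\begin{remark}
Theorem \ref{thm:generic} does not say whether a prescribed smooth obstacle belongs to $\mathcal G$. The argument relies on weak singularities of the exposed boundary and gives no information about an individual real-analytic obstacle.
\end{remark}

\end{document}
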